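\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\bbE{\mathbb E}\def\bbP{\mathbb P}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cS{\mathcal S}
\def\bz{\mathbf z}\def\bZ{\mathbf Z}
\def\A{\mathrm A}\def\B{\mathrm B}\def\ka{\kappa}

\title{Likelihoods under the coalescent with recombination\\ in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The coalescent with recombination is the standard model for a sample of DNA sequences, but its likelihood is regarded as intractable for long sequences, and inference is usually based on simpler models. We prove that, for data generated by the model, the likelihood itself can be computed to any relative accuracy in time quasi-polynomial in the number $L$ of sites. This holds for arbitrary fixed mutation and recombination rates, and for any sample size that is fixed or polylogarithmic in $L$. The same algorithm samples the ancestral recombination graph from its posterior distribution, up to a small error in total variation. The main step is a factorization theorem: wherever the chromosome is cut, the sampling probability equals the product of those of the two pieces up to a factor $\exp\{(\log L)^{O(1)}\}$, with overwhelming probability. No assumption of loose linkage is needed.
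\end{abstract}

\section{Introduction}

Likelihood-based inference from recombining sequences requires the probability $q(\bz)$ that the coalescent with recombination, or \emph{ancestral recombination graph} (ARG; Hudson, 1983), produces the observed haplotypes $\bz$. For $n$ haplotypes at $L$ sites this probability solves a finite linear system (Golding, 1984; Ethier and Griffiths, 1990; Bhaskar and Song, 2012), whose size is at least exponential in $L$ even when $n=2$. Importance sampling (Griffiths and Marjoram, 1996; Fearnhead and Donnelly, 2001) and Markov chain Monte Carlo (Kuhner et al., 2000) are confined in practice to short regions. We know of no earlier method with a running time proved to be subexponential in $L$. A basic obstacle is that the trees along the chromosome do not form a Markov chain (Wiuf and Hein, 1999). Most applications therefore replace $q$ by a composite likelihood (Hudson, 2001) or by a sequentially Markov approximation (McVean and Cardin, 2005; Li and Durbin, 2011; Rasmussen et al., 2014).

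Analytic results are available when linkage is loose. For two loci A and B with recombination parameter $\rho$, Jenkins and Song (2009) showed that
\begin{equation}\label{eq:JS}
q(\bz)=q^\A(\bz^\A)\,q^\B(\bz^\B)+\frac{q_1(\bz)}{\rho}+O(\rho^{-2}),\qquad \rho\to\infty,
\end{equation}
with $q_1$ explicit. Jenkins, Fearnhead and Song (2015) explained \eqref{eq:JS} by coupling the ARG to two independent coalescents. Their coupling breaks when two lineages coalesce while both are ancestral to both loci. Bhaskar and Song (2012) and Alberti (2023) treat any fixed number of loci. Dependence between two positions on a chromosome has also been studied, for the ARG (Depperschmidt et al., 2015; Wilton et al., 2015) and for its Markov approximations (Terhorst, 2026). These results do not control the likelihood when $\rho$ is fixed and $L$ grows.

We address that regime. Let A and B be the two pieces obtained by cutting the chromosome at any point. For fixed $n$, Theorem~\ref{thm:factor} shows that data $\bZ$ drawn from the model satisfy
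\begin{equation}\label{eq:main}
\log q(\bZ)=\log q^\A(\bZ^\A)+\log q^\B(\bZ^\B)+O\big((\log L)^C\big)
\end{equation}
with overwhelming probability. From a conditional version of \eqref{eq:main} we obtain our main result, Theorem~\ref{thm:alg}: a randomized estimator $\hat q$ satisfying
\[
\sum_\bz\bbE|\hat q(\bz)-q(\bz)|\le\varepsilon,\qquad\text{with running time}\quad \exp\big\{C(n+\log(L/\varepsilon))^C\big\}.
\]
Thus the likelihood of typical data can be found to within a factor $1\pm\varepsilon$ in quasi-polynomial time.

The reason for \eqref{eq:main} is as follows. The coalescences that break the two-locus coupling are now very numerous, but few of them matter. Ignoring logarithms, a coalescence of two lineages whose material lies a distance $d$ apart affects the data with probability at most $1/d$. There are about $d^\A d^\B$ pairs of lineages that come within $d^\A$ of each other in A and within $d^\B$ in B. Each pair of scales should therefore contribute only a few events that matter on both sides. To prove this we condition on the data in A. We show that the conditioning changes the coalescence rates very little in a suitable weighted sense, and that its effect on B can be reproduced by editing a few events of an independent ARG.

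Section~\ref{sec:notation} sets up the model. Section~\ref{sec:stability} shows that the ARG is stable under perturbations, and Section~\ref{sec:factor} proves the factorization. The algorithm is given in Section~\ref{sec:alg}, and Section~\ref{sec:disc} discusses its limitations.

\section{Notation and standard results}\label{sec:notation}

Write $[L]=\{1,\dots,L\}$. Site $k\in[L]$ has position $k\rho/2$, so that distances are recombination rates. Each site has alleles $[K]$ and mutates at rate $\theta/2$ according to an irreducible matrix $M$ with stationary distribution $\pi$. We fix $\theta,\rho>0$ and $M$. Constants $C$ depend only on these, and can be chosen uniformly for $\theta,\rho$ in compact subsets of $(0,\infty)$.

An \emph{element} is a pair $x=(k,i)\in[L]\times[n]$. Elements are ordered lexicographically, and $|x-y|$ is the distance between their positions. The ARG partitions the elements into \emph{lineages}, which are initially the $n$ haplotypes. Elements of the same lineage are \emph{related}, and the elements of a lineage at one site form a \emph{class}. A state $G$ consists of the partition together with maps $F_x:[K]\to[K]$, initially the identity, which record mutations.

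We drive the chain by independent Poisson processes of \emph{letters}. Order the pairs of elements by distance, breaking ties in a fixed way. There are three kinds of letter.
\begin{itemize}
\item The \emph{merge letter} $(x,y)$, one for each unordered pair, has rate $1$. It is active if $x,y$ are unrelated and form the first pair joining their two lineages. It then merges these lineages.
\item The \emph{split letter} $(x,y)$ has rate $|x-y|$. It is active if $x<y$ are consecutive elements of a lineage. It then cuts the lineage between them.
\item The \emph{mutation letter} $(x,\phi)$, for $\phi:[K]\to[K]$, has rate $\frac\theta2\prod_aM_{a,\phi(a)}$. It is active if $x$ is least in its class. It then replaces $F_{x'}$ by $F_{x'}\circ\phi$ throughout the class.
\end{itemize}
Inactive letters do nothing, and letters of rate zero are omitted. Every pair of lineages merges at rate $1$, so this is the usual ARG. Its restriction to an interval of sites is, in law, the ARG on that interval.

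Fix $\ka\ge n+\log L$, larger than a sufficiently large constant. The total rate of letters is at most $e^{4\ka}$. We stop the chain at time $T=\ka$, draw independent root alleles $\xi_x\sim\pi$, and output $Z_x=F_x(\xi_{x^*})$, where $x^*$ is least in the class of $x$. Put
\[
h_t(G,\bz)=\bbP(\bZ=\bz\mid G_t=G),
\]
and write $h_0(\bz)$ for its value at the initial state. A superscript denotes restriction to an interval of sites. The function $h_T$ is an explicit product over classes. Two elements at one site are still unrelated at time $T$ with probability $e^{-T}$, so the stationary sampling distribution $q$ satisfies
\begin{equation}\label{eq:trunc}
\sum_\bz|h_0(\bz)-q(\bz)|\le n^2Le^{-\ka}.
\end{equation}
We use the time grid $t_i=iT/I$, where $I=\lceil e^{5\ka}\rceil$. An event holds \emph{with high probability} (whp) if it fails with probability at most $\exp\{-\ka^2+O(\ka)\}$. This property survives intersections of $e^{O(\ka)}$ events.

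We need the Mecke formula, $\bbE\sum_{p\in W}f(p,W\setminus p)=\int\bbE f(p,W)\,\mu(dp)$ for a Poisson process $W$ of intensity $\mu$ (Last and Penrose, 2018), and the following standard estimates.

\begin{lemma}\label{lem:conc}
{\rm(a)} Let $U$ be a nondecreasing jump process with $U_0=0$, jumps at most $\Delta$, and continuous compensator $\bar U$. Outside an event of probability $2e^{-v}$, we have $U_t\le2\bar U_t+\Delta v$ and $\bar U_t\le2U_t+2\Delta v$ for all $t$.

{\rm(b)} Let $0\le U\le e^{O(\ka)}$ be a jump process on $[0,T]$, and let $D,\Delta\ge1$. Suppose its increases have size at most $\Delta$ and compensator density $f_t\le e^{O(\ka)}$. Suppose its decreases include jumps of size at most $\Delta$ with compensator density at least $DU_t$. Then whp
\[
U_t\le C\big(U_0+D^{-1}\sup f+\Delta\ka^2\big)\quad\text{for all }t,
\]
and the term $U_0$ may be omitted for $t\ge C\ka^2/D$.
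\end{lemma}

\begin{proof}
For (a), use the supermartingales $e^{(U-2\bar U)/\Delta}$ and $e^{(\bar U/2-U)/\Delta}$. For (b), stop when $f$ exceeds a level $\bar f$. The drift of $e^{U/\Delta}$ is at most $e^{U/\Delta}(2\bar f-DU/2)/\Delta\le2\bar f e^{4\bar f/(D\Delta)}$, and the maximal inequality gives the bound. Moreover $e^{Dt/2}U_t$ is a supermartingale until $U\le2\bar f/D+1$, so this level is reached whp by time $C\ka^2/D$. Finally take a union bound over dyadic $\bar f$.
\end{proof}

\section{Stability of the ancestral recombination graph}\label{sec:stability}

We compare two partitions driven by the same letters. Since the closest pair governs each merger, a disagreement between distant elements seldom produces one between nearby elements, and recombination soon removes it. This section makes that observation quantitative.

\subsection{Regular partitions}

At early times lineages are long, so our resolution must depend on time. For a power of two $\tau\in[t_1/2,1]$, define the \emph{epoch} $E_\tau=[\tau,4\tau]$ if $\tau<1$, and $E_1=[1,T]$. Set
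\[
\ell=\lambda/\tau,\qquad \ell'=b_0^3\Gamma\ell,\qquad \ell''=2b_0\ell',\qquad b=b_0\ell''/\ell,\qquad R=b^4 .
\]
Here $b_0$, $\Gamma$ and $\lambda$ are powers of two, chosen in this order. We take $b_0$ of order $\ka^7$, and $\Gamma$ of order $\ka^{C_0}$, with $C_0$ determined in Lemma~\ref{lem:solve}. We take $\lambda$ of the order of a sufficiently large fixed power of $R$. Thus $\lambda\le\ka^{O(1)}$. The constants $C$ in this section do not depend on the exponents chosen for $\Gamma$ and $\lambda$.

An \emph{$r$-block} is an interval $[kr,(k+1)r)$. Put $r_j=\ell^{100^j}$ and $c_j=C_1/\log r_j$, where $C_1$ is a large absolute constant. We use $j=0$ and those $j$ for which $r_j\le L\rho/2$. There are $O(\log\ka)$ such levels, and $1/c_j\le C\ka$ for each. A \emph{$j$-unit} is a nonempty intersection of a lineage with an $r_j$-block.

\begin{definition}
A partition is \emph{regular} if:
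\begin{enumerate}
\item[\rm(R1)] each $r_j$-block meets at most $c_jr_j$ lineages;
\item[\rm(R2)] each lineage meets at most $b_0$ of the $\ell$-blocks;
\item[\rm(R3)] if $J,J'$ are intervals made of $r_j$-blocks, at distance $D\ge\ell$, then at most $C(c_j^2|J||J'|/D+b\ka^2)$ of the $j$-units in $J'$ belong to lineages meeting $J$.
\end{enumerate}
It is \emph{weakly regular} if it satisfies {\rm(R1)}, {\rm(R2)} with $b$ in place of $b_0$, and {\rm(R3)} for $j=0$ and $D\ge\ell''$.
\end{definition}

A \emph{repaired ARG} follows the letters, apart from at most $\lambda^{15}$ adapted edits. An edit skips a merge letter or inserts a merge or split letter. Edits come in instantaneous groups, and the net effect of a group must neither split a $0$-unit nor create a relation at distance $\ell''$ or more.

\begin{lemma}\label{lem:regular}
Whp the ARG is regular throughout $[\tau/2,T]$ and satisfies {\rm(R2)} throughout $[\tau/4,T]$. Whp a repaired ARG is weakly regular at every time in $[\tau/2,T]$ up to which it has satisfied {\rm(R1)} for $j=0$.
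\end{lemma}

\begin{proof}
(R1). Let $r=r_j$ and $v=r^{1/4}$. We allow up to $v$ edits, which covers the repaired ARG when $j\ge1$. Apply Lemma~\ref{lem:conc}(a) from each point of a grid of mesh $e^{-O(\ka)}$. Whp it then controls all the counts below, over all time intervals, with additive errors $O(v)$.

We induct over dyadic lengths $D$ from about $\sqrt r$ to $r$. Suppose every $D$-block always meets at most $a=cD$ lineages. At the first length this holds with $c=Cn$. Consider a $2D$-block. Let $N_1,N_2$ count the lineages meeting its two halves, and let $U$ count those meeting both. Set
\[
\delta=\frac1{10(a+D)},\qquad \mu=\frac{a^2\delta}{100},
\]
and suppose $\mu\gg v$. Assume $N_1,N_2\ge0.9a$ at time $t$. Each $N_i$ increases at rate at most $aD$, and so by at most $0.3a$ in time $\delta$. Since $N_i\le n$ initially, we have $t\ge\delta$ and $N_1,N_2\ge0.6a$ throughout $[t-\delta,t]$.

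In this window, while $U\le2\mu$, it increases at rate $(N_1-U)(N_2-U)\ge a^2/3$ and decreases at rate at most $2DU+U^2/2\le a^2/200$. Counting from the last time that $U>2\mu$, or else from $t-\delta$, gives
\[
U_t\ge\min\{2\mu,a^2\delta/7\}-O(v)\ge\mu .
\]
Hence the $2D$-block always meets at most $\max\{1.9a,2a-\mu\}=2a-\mu$ lineages. One doubling therefore replaces $c$ by $c-c^2/(2000(1+c))$. After $k$ doublings $c\ge1/(1+k)$, which justifies $\mu\gg v$. Also $c\le8000/k$ once $k\ge8000\log(Cn)$. As $r\ge\lambda$, this proves (R1).

(R2). Let $m=\lceil\ka^2\rceil$. Take elements $x_0<\dots<x_m$ with gaps $g_i=|x_i-x_{i-1}|\ge g$, where $g=\ell$ for the ARG and $g=\ell''$ for a repaired ARG. Let $\chi_i$ indicate that $x_i$ is related to one of $x_0,\dots,x_{i-1}$. A merger raises at most one indicator, and it raises $\chi_i$ at rate at most $m$. A split lowers at most one, and it lowers $\chi_i$ at rate at least $g_i$. Groups of edits raise none. By induction on the number of factors,
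\[
\bbE\prod_i\chi_i(t)\le\prod_i\Big(e^{-g_it}+\frac m{g_i}\Big)\le\prod_i\frac{2m}{g_i},\qquad t\ge\tau/4,
\]
and likewise for subproducts. The expected number of times in $[\tau/4,T]$ at which the product becomes $1$ is therefore at most $e^{O(\ka)}\prod_i2m/g_i$. Summing over the $x_i$, the expected number of such sets that ever lie in one lineage during this period is at most $e^{O(\ka)}(Cm\ka^2)^m$.

A lineage with $b'$ elements at mutual distances at least $g$ contains $\binom{b'}{m+1}$ such sets. So whp there is no such lineage with $b'=C\ka^6$. This gives the bounds $b_0$ and $b$.

(R3). The count increases at mean rate at most $c_j^2|J||J'|$, by (R1). Each counted unit is cut off from $J$ at rate at least $D$. These jumps are at most $b$. Splits do not increase the count, and neither do groups of edits when $j=0$ and $D\ge\ell''$. Apply Lemma~\ref{lem:conc}(b) from time $\tau/4$.
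\end{proof}

\begin{remark}
The order $r/\log r$ in {\rm(R1)} is that proposed by Wiuf and Hein (1997) for the number of ancestors of a sequence; see also Lambert et al.\ (2021). We need only an upper bound, but uniformly in time and position.
\end{remark}

\subsection{A coupling argument}

Let $\cP,\cQ$ be two partitions of the same elements. A pair is \emph{discordant} if it is related in exactly one of them. Let $d(x)\le\infty$ be the distance from $x$ to the nearest element discordant with it. Elements related in both partitions have the same discordant elements. We call $\cP,\cQ$ \emph{close} if $d(x)\ge\ell$ for every $x$. Close partitions have the same $0$-units and classes, so mutation letters act alike on them. An event that destroys closeness causes \emph{damage}.

We track disagreements by labels. Fix an element $u$ and a side, left or right. For $\cS\in\{\cP,\cQ\}$, list the elements related to $u$ on that side, in order away from $u$. Let $d_\cS(u)\le\infty$ be the distance to the first entry of the $\cS$-list beyond the common initial segment of the two lists. Then $d(u)$ is the minimum of these distances over both sides and both partitions.

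Suppose $u$ is the end of its $0$-unit on the given side and $d_\cS(u)<\infty$. Then $(u,\text{side},\cS)$ carries one \emph{label}, whose \emph{scale} is a power of two in $[\ell,d_\cS(u)]$. The label has \emph{level at least $j$} if $u$ is also the end of its $j$-unit in $\cS$. Labels that are no longer required are deleted. Otherwise they evolve as follows.

\emph{Splits.} A split letter within the common initial segment acts on both lists. Hence a split either leaves $d_\cS(u)$ unchanged or makes it infinite, the latter at rate $d_\cS(u)$. An end created by a split has two empty lists. Splits therefore cause no damage, issue no labels and raise no levels. They delete each label at a rate at least its scale.

\emph{Mergers without damage.} Let $o$ be the first element discordant with $u$ on the given side after the event.
\begin{enumerate}
\item[(1)] If $(u,o)$ is newly discordant, put $v=o$ and issue the required labels with the scale $s$ for which $s\le|u-v|<2s$.
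\item[(2)] Otherwise, for each $\cS$ requiring a label, let $v$ be the first entry of the $\cS$-list at or beyond $o$. If $v$ is new to that list, issue a label with $s\le|u-v|<2s$. In this case $d(u)<2s$ held before the event. If $v$ is not new, the old label remains valid.
\end{enumerate}
Mergers raise no levels. A \emph{source of scale $s\ge\ell$} is a merger, in one partition only, of two lineages at a distance in $[s,2s)$. We give all the labels it issues the scale $s$. For weakly regular partitions, any letter or source issues or deletes at most $Cb$ labels.

For dyadic $s\ge r_j$, let $X_j(s)$ count the labels of scale $s$ and level at least $j$. Put $Y_j=\sum_{r_j\le s<r_{j+1}}X_j(s)$, and let $X$ be the total number of labels. Sums over scales are always dyadic.

\begin{lemma}\label{lem:count}
Let $\cP$ be regular, $\cQ$ weakly regular, and the two close. Then $X\le4b_0\sum_jY_j$. Merge letters applied to both partitions cause damage at rate at most $C\ell X$. They issue labels counted by $X_j(s)$ at mean rate at most
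\begin{equation}\label{eq:rate}
Cc_js\Big[\sum_{i<j}Y_i+\sum_{D\ge r_j}\min\Big\{1,\frac{Rs}D\Big\}X_j(D)\Big]+RX .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The label of an element.} Fix $j$. Suppose $r_i\le d(x)<r_{i+1}$, and let $k=\min\{i,j\}$. The $k$-unit of $x$ is the same in both partitions. Its end $w$ facing the nearest discordant element carries a label of level at least $k$ and scale $D\le d(x)$. Call this the label of $x$. It is counted by $X_j(D)$ if $D\ge r_j$, and by one of $Y_0,\dots,Y_{j-1}$ otherwise. The element $w$ lies in the same $r_j$-block as $x$ and is related to $x$ in both partitions.

Taking $k=i$ instead shows that every labelled element shares its $\cP$-lineage with a label counted by some $Y_{i'}$. A $\cP$-lineage carries at most $4b_0$ labels, which proves the first claim.

\emph{Charging.} Consider a letter that issues at $u$ a label counted by $X_j(s)$. There are a partition $\cS$ in which the letter is active and an element $v$ with $|u-v|<2s$ that becomes related to $u$ in $\cS$. Write the letter as $(x,y)$, where $u$ is related to $x$ and $v$ to $y$ in $\cS$. Then $|x-y|<2s$. Damage has the same description, as an instance of (1) with $j=0$ and $s=\ell$, after replacing $u$ by an end of its $0$-unit. From now on, lineages and distances refer to the state before the letter.

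Let $\delta=|u-y|$. Charge the event to the label of $u$ if $d(u)\le4\delta+16s$ or $d(u)\le d(y)$. Otherwise charge it to the label of $y$. Let $d$ be the value of $d(\cdot)$ at the charged element.

\emph{A second contact.} Suppose $d\ge128s$, so that we are in case (1). We claim that, in one of the partitions, the lineages of $u$ and $y$ come within $2s$ of each other at a distance at least $d/8$ from the charged element.

If $\delta\ge d/5$, one of the pairs $(u,v)$ and $(x,y)$ shows this in $\cS$. If $\delta<d/5$, the charging rule gives $d=\min\{d(u),d(y)\}$. Then $u$ is related to $x$, and $v$ to $y$, also in the other partition $\cS'$. Since $(u,v)$ is newly discordant, these two $\cS'$-lineages are distinct and the letter is inactive in $\cS'$. So an earlier pair $(x',y')$ joins them, and $|x'-y'|<2s$. This pair does not join the two $\cS$-lineages, so $(u,x')$ or $(y,y')$ is discordant. Hence $d<\infty$, and the pair lies at distance at least $d-\delta-2s\ge d/8$ from both $u$ and $y$. This proves the claim.

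In the case $\delta<d/5$ we also have $d(v)\ge d/2$. So, among elements near $u$, the $\cS'$-lineage of $v$ determines its $\cS$-lineage.

\emph{Counting.} Fix a label of scale $D$ at $w$. Suppose first that $D\ge Rs$. In either partition the lineage of $w$ meets at most $b$ of the $\ell$-blocks. By (R3) with $j=0$, at most $Cb(s^2/D+b\ka^2)$ lineages come within $3s$ of $w$ and also have a second contact as above. An event is determined by $\cS$, by $u$, and by the two $\cS$-lineages. Once these lineages are given there are at most $Cb$ choices of $u$. The number of events charged to the label is therefore at most
\begin{equation}\label{eq:far}
Cb^2(s^2/D+b\ka^2)\le Cc_js\,\frac{Rs}D+R .
\end{equation}

It remains to show that, for every $D$, the number is at most $Cc_js$. If $u$ is charged, it is an end of the $j$-unit of $w$ in one of the partitions. There are at most four such ends. The other lineage comes within $3s$ of $w$, which leaves $Cc_js$ choices by (R1).

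If $y$ is charged, the event is determined by $\cS$ and $u$. Since $d(u)>4\delta+16s$, the element $u$ is an end of a $j$-unit of $\cP$ and is related to $x$ in $\cP$. Thus its $\cP$-lineage comes within $3s$ of $w$. Also $u$ lies within $2s$ of the $\cS$-lineage of $w$. By (R1), at most $Cc_js$ such elements are within $16s$ of $w$. For $D'\ge16s$, (R3) bounds the number at a distance in $[D',2D')$ by
\[
C\min\{c_j^2s,\ bc_j^2s^2/D'\}+Cb^2\ka^2 .
\]
For the first bound take $J'$ to cover this whole range of distances on each side. For the second take neighbourhoods of the blocks met by the lineage of $w$. The sum over $D'$ is at most $C(c_j^2s\log b+b^2\ka^3)\le Cc_js$.

Summing over labels gives \eqref{eq:rate}. The case $j=0$, $s=\ell$ gives the bound on damage.
\end{proof}

Let $\|\cdot\|$ denote either the supremum or the integral over a time interval. Labels may be summed over several pairs of partitions.

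\begin{lemma}\label{lem:solve}
Suppose that $X\le4b_0\sum_jY_j$ and that, for all $j$ and $s\ge r_j$,
\begin{equation}\label{eq:rec}
\|X_j(s)\|\le Cc_j\Big[\sum_{i<j}\|Y_i\|+\sum_{D\ge r_j}\min\Big\{1,\frac{Rs}D\Big\}\|X_j(D)\|\Big]+\eta\|X\|+\gamma,
\end{equation}
where $\eta=C(R/\ell+b_0\ell/\ell')$. Then $\|X\|\le8b_0\Gamma\gamma$.
\end{lemma}

\begin{proof}
Put $\gamma'=\eta\|X\|+\gamma$, $\beta=C_2c_j$, and $m_j=\max_s(r_j/s)^\beta\|X_j(s)\|$. By the choice of $\lambda$, we have $\beta\le1/2$ and $R^\beta\le2$. Also
\[
\sum_D\min\{1,Rs/D\}D^\beta\le C(Rs)^\beta/\beta .
\]
For $C_2$ large, the sum over $D$ in \eqref{eq:rec} therefore contributes at most $m_j/2$ to $m_j$. Hence $m_j\le Cc_j\sum_{i<j}\|Y_i\|+2\gamma'$. Since $r_{j+1}^\beta=e^{100C_1C_2}$,
\[
\|Y_j\|\le Cm_j/c_j\le C\sum_{i<j}\|Y_i\|+C\ka\gamma' .
\]
There are $O(\log\ka)$ levels, so $\sum_j\|Y_j\|\le\Gamma\gamma'$ for a suitable $C_0$. Thus $\|X\|\le4b_0\Gamma(\eta\|X\|+\gamma)$, and $4b_0\Gamma\eta\le1/2$.
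\end{proof}

\section{Factorization of the sampling distribution}\label{sec:factor}

Cut $[L]$ into two intervals A and B. A pair $e$ of lineages is \emph{spanning} if both lineages meet both intervals. Let $d_e^\A$ and $d_e^\B$ be the distances between the two lineages within A and within B, and let $G^e$ be the state obtained by merging them. These mergers are the only transitions that change both restrictions. By the Doob transform, conditionally on $\bZ^\A$ the pair $e$ merges at rate $1+\sigma_e(t)$, where
\[
\sigma_e(t)=\frac{h^\A_t(G_t^e,\bZ^\A)}{h^\A_t(G_t,\bZ^\A)}-1 .
\]
All other transitions of the restriction to B keep their original rates.

\subsection{The effect of conditioning on one side}

\begin{lemma}\label{lem:span}
Whp, throughout $E_\tau$, each $\ell$-block meets at most $Cn\lambda$ lineages. Moreover, for all dyadic $D_1,D_2\ge\ell$, at most $\lambda^3D_1D_2/\ell^2$ spanning pairs have $d_e^\A<D_1$ and $d_e^\B<D_2$.
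\end{lemma}

\begin{proof}
For $\tau=1$ the first claim follows by counting elements. Otherwise, the number of lineages is at most $n$ plus the number of pairs $(k,i),(k+1,i)$ in the block that have ever been separated. The latter grows at mean rate at most $n\ell$, with jumps at most $n$. Lemma~\ref{lem:conc}(a) gives the claim on all of $[0,4\tau]$.

Let $J$ range over unions of two adjacent $D_1$-blocks, intersected with A. Define $J'$ likewise from $D_2$ and B. These meet at most $a_1$ and $a_2$ lineages, where $a_i=Cn\lambda D_i/\ell$. If $k(J,J')$ lineages meet both, it suffices to bound $\sum k(k-1)$. Suppose $D_1\le D_2$, the other case being symmetric. There are $O(D_2/D_1)$ pairs $J,J'$ at distance less than $D_2$, and they contribute at most $Ca_1a_2$.

For dyadic $D\ge D_2$, let $U_1=\sum k$ and $U_2=\sum k(k-1)$, summed over the $O(D^2/(D_1D_2))$ pairs at a distance in $[D,2D)$. Each $k$ increases at rate at most $a_1a_2$ and decreases at rate at least $Dk$. By (R2), one transition changes at most $Cb_0^2$ of them. Lemma~\ref{lem:conc}(b), started at $\tau/4$, gives $U_1\le Cn^2D$ from time $\tau/2$.

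Next, $U_2$ increases at mean rate at most $2a_1a_2U_1$, with jumps at most $Cb_0^2a_1a_2$. A second application gives $U_2\le Cb_0^2\ka^2a_1a_2$ from time $\tau$. Sum over the $O(\ka)$ values of $D$.
\end{proof}

Give each spanning pair the weight $g_e=\min\{1,\ell/d_e^\B\}$. Summing over the scale of $d_e^\B$, Lemma~\ref{lem:span} and (R2) show that whp, throughout $E_\tau$,
\begin{equation}\label{eq:g}
\sum_{e:\,d_e^\A<2s}g_e\le\lambda^4\frac s\ell\quad(s\ge\ell),\qquad\qquad \sum_{e\ni V}g_e\le\lambda^2\quad\text{for each lineage }V .
\end{equation}

\begin{lemma}\label{lem:tilt}
Whp, $\displaystyle\int_{E_\tau}\sum_eg_e|\sigma_e(t)|\,dt\le\lambda^{12}$.
\end{lemma}

\begin{proof}
Construct $G$ so that its restriction to A is driven by the letters of A, and use independent clocks for the transitions that leave this restriction unchanged. Let $\cP$ be the restricted partition.

During $E_\tau$ we perform \emph{tests}, which do not affect $G$. Each spanning pair $e$ is tested at rate $g_e$, and is also tested with probability $g_e$ when it merges. A test starts a \emph{companion}: a copy of the restricted state in which that merger is added or omitted, respectively. The companion then follows the letters and root alleles of A. The test is \emph{pivotal} if the companion's output differs from $\bZ^\A$. Let $N$ count the pivotal tests. We first show that whp $N\le\lambda^{11}$.

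Each companion is obtained by adding or deleting one letter. By the Mecke formula and Lemma~\ref{lem:regular}, whp all companions are regular. Stop at any failure of regularity or of \eqref{eq:g}.

The \emph{support} of a companion is $\{x:d(x)<\infty\}$, computed relative to $\cP$. It is a union of lineages in either partition, and each of these lineages carries a label. We follow companions until their supports are empty, but \emph{discard} them in the following cases:
\begin{enumerate}
\item[(i)] at birth, if $d_e^\A<\ell$ or if either lineage lies in a current support;
\item[(ii)] on damage;
\item[(iii)] when a merge letter joins two current supports and is active in $\cP$ or in either companion, in which case we discard both;
\item[(iv)] at the end of $E_\tau$.
\end{enumerate}
A companion that is never discarded stays close to $\cP$ and then coincides with it, so its test is not pivotal. Current supports remain disjoint. Apart from discards, each letter thus changes the labels of at most one companion.

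Sum the label counts over current companions. By \eqref{eq:g}, births supply sources of scale $s$ at rate at most $2\lambda^4s/\ell$. Lemmas~\ref{lem:conc}(b) and~\ref{lem:count} give \eqref{eq:rec} for the supremum norm, with
\[
\gamma=Cb\lambda^4/\ell+Cb\ka^2\le\lambda^4 .
\]
By Lemma~\ref{lem:solve}, whp $X\le\lambda^5$ throughout. Cases (i)--(iii) occur at total rate at most $C(\lambda^4+\lambda^2X+\ell X+X^2)$, and (iv) discards at most $X$ companions. The epoch has length at most $4\ka\tau$, and $\ell\tau=\lambda$. Lemma~\ref{lem:conc}(a) now gives $N\le m:=\lambda^{11}$ whp. Since $N$ is bounded by a Poisson variable of mean $e^{O(\ka)}$, we also have $\bbE[N;N>m]\le e^{-\ka^2+O(\ka)}$.

We transfer this bound to $\Xi_t=\int_\tau^t\sum_eg_e|\sigma_e|$, by an argument of the type of Garsia (1973). Given $G_t=G$, the intensity of pivotal tests at $e$ that add the merger and have $\bZ^\A=\bz$ is at least $g_e(h_t^\A(G,\bz)-h_t^\A(G^e,\bz))^+$. For tests that omit it, the intensity is at least $g_e(h_t^\A(G^e,\bz)-h_t^\A(G,\bz))^+$. The Mecke formula therefore gives
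\[
\bbE\int H\,d\Xi\le\bbE\int H\,dN
\]
for every nonnegative $H_t$ determined by $\bZ^\A$ and the path before $t$. Here $dN$ counts pivotal tests at their starting times.

Take $H_t=e^{\Xi_t/2m}\mathbf 1\{\Xi_t\le2m\ka^2\}$, and let $\Xi^*$ be the final value of $\Xi$ truncated at $2m\ka^2$. Then
\[
2m\big(\bbE e^{\Xi^*/2m}-1\big)\le\bbE\big[Ne^{\Xi^*/2m}\big]\le m\,\bbE e^{\Xi^*/2m}+e^{\ka^2}\bbE[N;N>m].
\]
Hence $\bbE e^{\Xi^*/2m}\le e^{O(\ka)}$. By Markov's inequality, whp $\Xi<2m\ka^2\le\lambda^{12}$.
\end{proof}

\subsection{Coupling the other side to an independent graph}

\begin{proposition}\label{prop:factor}
For each grid time $t=t_i$, whp
\[
h_t(G_t,\bZ)\le e^{\lambda^{15}}\,h_t^\A(G_t,\bZ^\A)\,h_t^\B(G_t,\bZ^\B).
\]
\end{proposition}

\begin{proof}
The factorization is exact at $T$, so let $t<T$. Sample the path up to $t$ together with $\bZ^\A$. Independently, sample the root alleles of B and a Poisson process $W$ of letters of B on $(t,T]$.

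Continue $G$ with its conditional rates as follows. Its restriction $\cP$ to B follows $W$, except that an active letter merging a spanning pair $e$ is rejected with probability $\sigma_e^-$. In addition, $e$ merges at the extra rate $\sigma_e^+$. Transitions that leave the restriction to B unchanged use other clocks. The resulting $(G,\bZ)$ has the correct law, and $W$ is Poisson in the filtration that includes $\bZ^\A$.

We construct a process $\cQ$ on B that starts from the same state, follows $W$ with few edits, and stays close to $\cP$. It then has the output $\bZ^\B$.

\emph{One epoch.} Suppose $\cQ=\cP$ at a deterministic time in $E_\tau$. Rejected letters and extra mergers act as sources, or cause damage if $d_e^\B<\ell$. When an event would cause damage we make a \emph{repair}. First we skip the merger in $\cQ$, if there is one. If $\cP$ has just formed a lineage $V$, we then remove the elements of $V$ from their $\cQ$-lineages, rejoining what remains of each. We assemble the removed elements into the pieces obtained by cutting $V$ at its gaps of length at least $\ell'$.

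The lineage $V$ is a union of at most $2b_0$ units that were common to both partitions, so a repair takes $Cb_0$ edits. It restores closeness, splits no $0$-unit, and creates no relation at distance $\ell''$ or more. Labels in $V$ are reissued with scale $\ell'$. Other elements only lose discordant partners, so their labels remain valid, although at most $Cb_0$ of these labels may rise in level. As $r_1\ge\ell'$, a repair adds at most $Cb_0$ to $X_j(s)$ if $s\ge\ell'$, and nothing otherwise.

Stop if $\cP$ ceases to be regular, if $\cQ$ ceases to be weakly regular, or before the number of edits exceeds $\lambda^{15}$. The past of $\cP$ followed by $\cQ$ is a repaired ARG. It inherits (R1) for $j=0$ from $\cP$. By Lemma~\ref{lem:regular}, whp neither of the first two reasons for stopping occurs.

By Lemmas~\ref{lem:tilt} and~\ref{lem:conc}(a), whp there are at most $C\lambda^{12}s/\ell$ sources of scale $s$, and at most $C\lambda^{12}$ rejections or extra mergers with $d_e^\B<\ell$. Now let $\|\cdot\|$ be the time integral. By Lemma~\ref{lem:count}, whp the number of repairs is at most $C(\ell\|X\|+\lambda^{12})$.

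Splits delete the labels counted by $X_j(s)$ at rate at least $sX_j(s)$, and deletions cannot outnumber additions. Apply Lemma~\ref{lem:conc}(a) to both, and use \eqref{eq:rate}. This gives \eqref{eq:rec} with $\gamma=Cb\lambda^{12}/\ell$. By Lemma~\ref{lem:solve},
\begin{equation}\label{eq:intX}
\int X\,dt\le\lambda^{13}/\ell=\lambda^{12}\tau .
\end{equation}
The epoch thus uses at most $Cb_0\lambda^{13}$ edits, and whp we never stop.

\emph{Joining epochs.} If $t=0$, use edits to copy $\cP$ on $[0,t_1]$. Whp this takes $O(\ka^2)$ edits. Now begin with the $\tau$ for which the current time lies in $[\tau,2\tau)$, or with $\tau=1$ if that time is at least $1$.

If $\tau<1$, then by \eqref{eq:intX} the times in $[2\tau,4\tau]$ with $X\le\lambda^{12}$ have measure at least $\tau$. Whp $X$ has only $e^{O(\ka)}$ jumps, so these times include a point of a fixed grid of mesh $e^{-O(\ka)}$. At the first such point we reset $\cQ$ to $\cP$ and pass to the epoch $E_{2\tau}$. Every $0$-unit whose two lineages differ carries a label, so the reset takes $C\lambda^{12}$ edits. A union bound over the grid justifies the random starting times. There are $O(\ka)$ epochs, so whp at most $\lambda^{14}$ edits are used in all. Call this event $\mathcal G$.

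\emph{The cost of edits.} The output depends on $W$ only through the word $w$ formed by its letters in order. The probability of $w$ is proportional to $(T-t)^{|w|}/|w|!$ times the product of the rates of its letters. Include $|w|\le e^{6\ka}$ in $\mathcal G$. For words of this order of length, an insertion or deletion changes the probability by a factor at most $e^{C\ka}$, and can be made in at most $e^{C\ka}$ ways.

On $\mathcal G\cap\{\bZ^\B=\bz^\B\}$, some word within $\lambda^{14}$ edits of $w$ outputs $\bz^\B$. The word $w$ and the roots of B are independent of $(G_t,\bZ^\A)$. Hence
\[
\bbP(\bZ=\bz,\ \mathcal G\mid G_t)\le e^{C\ka\lambda^{14}}\,h_t^\A(G_t,\bz^\A)\,h_t^\B(G_t,\bz^\B).
\]
If $\bz$ violates the asserted inequality, the right side is at most $e^{-\ka^2}h_t(G_t,\bz)$. Sum over such $\bz$.
\end{proof}

\begin{theorem}\label{thm:factor}
Fix $\theta,\rho>0$ and $M$. There is a constant $C$ such that, for all $n$ and $L$, every cut of $[L]$, and all $\ka\ge n+\log L+C$, data $\bZ\sim q$ satisfy
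\[
\bbP\left(\left|\log\frac{q(\bZ)}{q^\A(\bZ^\A)\,q^\B(\bZ^\B)}\right|>\ka^C\right)\le e^{-\ka}.
\]
In particular, the mutual information between $\bZ^\A$ and $\bZ^\B$ is $O((n+\log L)^C)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:factor} at $t=0$, with $5\ka$ in place of $\ka$. By \eqref{eq:trunc}, its conclusion and the inequalities $q\le2h_0$, $h_0^\A\le2q^\A$ and $h_0^\B\le2q^\B$ hold outside a set of $q$-probability $Ce^{-2\ka}$. This gives the upper bound. For the lower bound, the set where $q<e^{-2\ka}q^\A q^\B$ has $q$-probability at most $e^{-2\ka}$. The last claim follows by integrating the tail.
\end{proof}

\section{Computing the likelihood}\label{sec:alg}

Proposition~\ref{prop:factor} says that the likelihoods of the two halves are a usable guide to the likelihood of the whole, at every stage of the ancestral process. We use their product to resample a population of partial genealogies, and we estimate each factor by the same procedure.

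Guiding particles by an approximate likelihood is the idea of twisted particle filters (Guarniero et al., 2017). Resampling has been applied to coalescent likelihoods by Jenkins (2012) and, with composite likelihoods as the guide, by Merle et al.\ (2017). The principle that crude approximations to subproblems can be amplified to accurate ones goes back to Sinclair and Jerrum (1989).

Let $N=\lceil\exp(\lambda^{16})\rceil$. The following procedure estimates $h^J_{t_i}(G,\bz^J)$ for an interval $J$ of sites.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf Algorithm to compute $\mathrm{Est}(J,i,G)$.}
\begin{enumerate}
\item If $J$ is a single site, simulate $N$ independent continuations of $G$ to time $T$ and return the average of $h_T^J$.
\item Otherwise halve $J$ into A and B. Start with one particle, of state $G$ and weight $1$.
\item For $k=i,\dots,I-1$:
\begin{enumerate}
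\item For each particle $p$, with state $G_p$ and weight $w_p$, compute
$\psi_p=\mathrm{Est}(\A,k,G_p)\,\mathrm{Est}(\B,k,G_p)$
by independent calls. Put $S_k=\sum_pw_p\psi_p$. If $S_k=0$, return $0$.
\item Generate $N$ new particles independently. For each, choose $p$ with probability $w_p\psi_p/S_k$, run the ARG on $J$ from $G_p$ over $(t_k,t_{k+1}]$, and assign the weight $S_k/(N\psi_p)$.
\end{enumerate}
\item Return $\sum_pw_ph_T^J(G_p,\bz^J)$.
\end{enumerate}
\end{minipage}}
\medskip

Let $\hat q(\bz)=\mathrm{Est}([L],0,G_0)$. We count arithmetic operations and draws of standard random variables at unit cost.

\begin{theorem}\label{thm:alg}
Fix $\theta,\rho>0$ and $M$. For all $n$, $L$ and $\varepsilon\in(0,1)$, the algorithm with $\ka=C(n+\log(L/\varepsilon))$ has expected running time at most $\exp\{C'(n+\log(L/\varepsilon))^{C'}\}$ on every input, and
\begin{equation}\label{eq:l1}
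\sum_\bz\bbE|\hat q(\bz)-q(\bz)|\le\varepsilon .
\end{equation}
It also returns an ARG, run until every site has found its most recent common ancestor. For $\bZ\sim q$, the joint law of $\bZ$ and this graph is within $\varepsilon$ in total variation of the joint law of the data and their true ARG.
\end{theorem}

\begin{proof}
Let $\nu_k=\sum_pw_p\delta_{G_p}$ at time $t_k$, and let $\mathcal K$ be the transition kernel of one step. For $f\ge0$, step 3(b) gives $\bbE[\nu_{k+1}(f)\mid\nu_k,\psi]\le\nu_k(\mathcal Kf)$. Hence $\bbE\,\mathrm{Est}\le h$ for every state and every input. Define
\[
\mathrm{err}_J=\max_i\,\bbE\sum_{\bz^J}\big|\mathrm{Est}(J,i,G_{t_i})-h^J_{t_i}(G_{t_i},\bz^J)\big|,
\]
where $G_{t_i}$ has its law under the ARG. This is the mean relative error when the state and data are drawn from the model. For a single site, $\mathrm{err}_J\le(K^n/N)^{1/2}$.

Otherwise put $V_k=\nu_k(h^J_{t_k})$, so that $V_i$ is the target and $V_I$ the estimate. Let $H=4\exp(\lambda^{15}+\ka^4)$. Call a move from $G_p$ to $G'$ \emph{bad} if $h^J_{t_{k+1}}(G',\bz^J)>H\psi_p$, and set
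\[
B_k=\sum_pw_p\sum_{G'\text{ bad}}\mathcal K(G_p,G')\,h^J_{t_{k+1}}(G',\bz^J).
\]
Condition on $\nu_k$ and $\psi$. Bad moves contribute at most $B_k$ to the mean of $V_{k+1}$. The other moves contribute a sum of independent terms in $[0,HS_k/N]$, with total mean $V_k-B_k$ and variance at most $HS_kV_k/N$. Therefore, for a fixed initial state and input,
\begin{equation}\label{eq:step}
\bbE|V_{k+1}-V_k|\le2\,\bbE B_k+\big(H\,\bbE S_k\,\bbE V_k/N\big)^{1/2}.
\end{equation}
Both $h^J_{t_k}$ and $h^\A_{t_k}h^\B_{t_k}$ are probability distributions in $\bz^J$. Thus $\sum_{\bz^J}\bbE V_k\le1$ and $\sum_{\bz^J}\bbE S_k\le1$. By the Cauchy--Schwarz inequality, the last term of \eqref{eq:step} sums to at most $(H/N)^{1/2}\le e^{-\ka^2}$.

After summing over inputs and averaging over the initial state, $\bbE B_k$ is at most the probability that the move from $G_{t_k}$ to $G_{t_{k+1}}$ is bad when the path and data are drawn from the model. Whp this move involves at most $\ka^2$ letters, and then $\mathcal K(G_{t_k},G_{t_{k+1}})\ge e^{-\ka^4}$. With Proposition~\ref{prop:factor}, applied to $J$, we obtain whp
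\[
h^J_{t_{k+1}}(G_{t_{k+1}},\bZ^J)\le e^{\ka^4}h^J_{t_k}(G_{t_k},\bZ^J)\le\tfrac14H\,h^\A_{t_k}(G_{t_k},\bZ^\A)\,h^\B_{t_k}(G_{t_k},\bZ^\B).
\]
The move can then be bad only if one of the two recursive estimates is less than half its target. This has probability at most $2\,\mathrm{err}_\A+2\,\mathrm{err}_\B$. Summing \eqref{eq:step} over $k$ gives
\[
\mathrm{err}_J\le I\big(4\,\mathrm{err}_\A+4\,\mathrm{err}_\B+e^{-\ka^2+O(\ka)}\big).
\]
The recursion has depth $\lceil\log_2L\rceil$, so
\[
\mathrm{err}_{[L]}\le(9I)^{\lceil\log_2L\rceil}e^{-\ka^2+O(\ka)}\le e^{-\ka}
\]
when the constant in the choice of $\ka$ is large. Together with \eqref{eq:trunc} this proves \eqref{eq:l1}. Each call makes at most $2NI$ further calls, so the expected cost is $(2NI)^{O(1+\log L)}=\exp(\ka^{O(1)})$.

Finally, retain the path of each particle, and return a final particle with probability proportional to $w_ph_T(G_p,\bz)$. If $\hat q=0$, return any graph. Let $\mu$ be the measure on paths with these weights. It has mass $\hat q(\bz)$, and $\bbE\mu$ is dominated by $h_0(\bz)$ times the posterior law. Comparing both $\bbE[\mu/\hat q]$ and the posterior with $\bbE\mu/h_0$ shows that the returned path is within $2\,\bbE|\hat q/h_0-1|$ of the posterior in total variation. Average over $\bz$ and use the truncation bound behind \eqref{eq:trunc}.
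\end{proof}

\begin{corollary}
Let $\varepsilon,\delta\in(0,1)$, and let $\Theta$ be a finite set of values of $\vartheta=(\theta,\rho)$ in a fixed compact subset of $(0,\infty)^2$. Suppose $\bZ\sim q_{\vartheta_0}$ for an unknown $\vartheta_0\in\Theta$. In expected time $\exp\{C(n+\log(L|\Theta|/\varepsilon\delta))^C\}$ one can compute estimates such that, with probability at least $1-\delta$,
\[
|\hat q_\vartheta(\bZ)-q_\vartheta(\bZ)|\le\varepsilon\,q_{\vartheta_0}(\bZ)\qquad\text{for all }\vartheta\in\Theta .
\]
In particular, $q_{\vartheta_0}(\bZ)$ is found to within a factor $1\pm\varepsilon$, and a maximizer of $\hat q_\vartheta(\bZ)$ has likelihood at least $(1-2\varepsilon)\max_\Theta q_\vartheta(\bZ)$.
\end{corollary}

\begin{proof}
Run the algorithm at each $\vartheta$ with accuracy $\varepsilon\delta/|\Theta|$. By Markov's inequality, the bound fails at $\vartheta$ with probability at most $\varepsilon^{-1}\sum_\bz\bbE|\hat q_\vartheta(\bz)-q_\vartheta(\bz)|\le\delta/|\Theta|$.
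\end{proof}

\section{Discussion}\label{sec:disc}

Adjacent pieces of a long chromosome can share a great many coalescence events, but their data share only polylogarithmic information. This extends the near-independence in \eqref{eq:JS}, on a logarithmic scale, to a regime with no small parameter. It also shows that the non-Markovian structure of the ARG does not force an exponential cost on likelihood computation or posterior sampling.

The result has three limitations. The exponent $C$ is large, so Theorem~\ref{thm:alg} is a statement about complexity and does not provide a practical method. The relative guarantee applies to data typical of the model, and \eqref{eq:l1} gives only an additive bound for an arbitrary input. Finally, the cost is exponential in a power of $n$.

We do not know whether time polynomial in $L$ is attainable for fixed $n$. Our method would need both a bound of order $\log L$ in \eqref{eq:main} and a way to avoid multiplying costs across the levels of the recursion. It would also be useful to extend the argument to varying population size and to natural selection.

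\end{document}
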